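\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorA}{Corollary A}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hfg}{\widehat{\fg}}
\newcommand{\hfl}{\widehat{\fl}}
\newcommand{\hfs}{\widehat{\fs}}
\newcommand{\hfb}{\widehat{\mathfrak{b}}}
\newcommand{\Cg}{\mathcal{C}\fg}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
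\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lo}{\mathrm{lg}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Weyl modules and Demazure modules\\ for current algebras of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fg$ be a symmetrizable Kac--Moody algebra whose short simple roots form a diagram of finite type.
We prove that every Weyl module for the current algebra of $\fg$ has a finite filtration by level one
Demazure modules, and that the subquotients can be read off from a finite-dimensional Weyl module attached
to the short simple roots. For finite-dimensional $\fg$ this is a theorem of Naoi. Our result covers in addition
all affine $\fg$, hence the toroidal Lie algebras, and many $\fg$ of indefinite type.
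We also find the defining relations and the graded characters of these Demazure modules.
\end{abstract}

\section{Introduction}

This article is about graded representations of current algebras. Suppose first that $\fg$ is a complex simple
Lie algebra. The Weyl module $W(\gl)$ of \cite{CP,CL} is the universal finite-dimensional graded
$\fg\otimes\C[t]$-module of highest weight $\gl$. If $\fg$ is simply laced, it is a Demazure module of level one
\cite{CL,FL2}. Naoi \cite[Theorem A]{N1} proved that for every simple $\fg$ it has a filtration by Demazure modules
of level one, and that the subquotients are governed by the subalgebra attached to the short simple roots.

Later work on such filtrations has raised the level, or has replaced the Weyl module by a fusion product
(see for example \cite{N2,CSSW,BCSW,Kat}), with $\fg$ still of finite type. For affine $\fg$ the current algebra
is the positive part of a toroidal Lie algebra. Its Weyl modules were studied in \cite{CLe,Ko}, and Kodera \cite{Ko}
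computed their characters when $\gl$ is a weight of level one for $\fg$.

Our aim is to extend Naoi's theorem to infinite-dimensional $\fg$ and all dominant $\gl$. We need some notation.
Let $\fg$ be the Kac--Moody algebra of a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$.
Fix positive integers $k_i$ such that $(a_{ij}/k_i)$ is symmetric; the smallest choice is the one of interest.
Call $i\in I$ \emph{long} if $k_i=1$ and \emph{short} otherwise. Our only assumption is:
\begin{itemize}
\item[(F)] the short indices form a subdiagram of finite type (possibly empty or disconnected).
\end{itemize}
With the smallest $k_i$, this holds for every $\fg$ of finite or affine type. Nothing is required of the edges
that meet a long vertex. Let $\fg^{\sh}$ be the semisimple Lie algebra of the short subdiagram.

Let $\hfg$ be the affinization of $\fg$ defined by the relations of Moody, Eswara Rao and Yokonuma \cite{MRY},
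and let the current algebra $\Cg$ be the subalgebra generated by the generators of nonnegative degree.
For each integral weight $\mu$ we construct an irreducible integrable $\hfg$-module $\V(\mu)$ of level one with an
extremal vector of weight $\mu$. For dominant $\mu$, the \emph{Demazure module} $\D(\mu)$ is the $\Cg$-submodule
generated by this vector. In finite type these are the usual objects.

Let $\gl$ be dominant. The Weyl module $W^{\sh}(\gl)$ of $\fg^{\sh}\otimes\C[t]$ is finite-dimensional.
It has a filtration whose subquotients are ordinary Demazure modules
$\D^{\sh}(\mu_1)[m_1],\dots,\D^{\sh}(\mu_k)[m_k]$, whose level on a simple factor of $\fg^{\sh}$ is the least $k_i$
occurring in that factor (Proposition \ref{Prop:short}). Here $[m]$ is a shift of grading, and the $\mu_i$ are
dominant weights of $\fg$ obtained from $\gl$ by subtracting short simple roots. Our main result is the following
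(Theorem \ref{Thm:main}).

\begin{ThmA}
Assume {\normalfont(F)}. Then $W(\gl)$ has a filtration
$0=W_0\subseteq W_1\subseteq\dots\subseteq W_k=W(\gl)$ by graded $\Cg$-submodules with
$W_i/W_{i-1}\cong\D(\mu_i)[m_i]$.
\end{ThmA}

Thus the filtration is finite, although its subquotients are in general infinite-dimensional.
The proof in \cite{N1} identifies the subquotients by a dimension count, which rests on finite crystals of the quantum
affine algebra. That count is not available here. Instead we place each subquotient between a module given by
generators and relations and a submodule of $\V(\mu_i)$. The main work is to show that these two are isomorphic
(Theorem \ref{Thm:rel}), which extends \cite[Proposition 4.1]{N1}.

\begin{ThmB}
Assume {\normalfont(F)}. Then $\D(\mu)$ is the quotient of $W(\mu)$ by the defining relations of $\D^{\sh}(\mu)$.
\end{ThmB}

The proof also gives the graded character of $\D(\mu)$ (Corollary \ref{Cor:char}). For affine $\fg$,
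Theorem A reads as follows.

\begin{CorA}
For $\fg$ of any affine type, every $W(\gl)$ has a finite filtration by level one Demazure modules. Its graded
multiplicities are those of the level $r$ Demazure modules in $W^{\sh}(\gl)$, where:
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccc}
\fg & B_n^{(1)} & C_n^{(1)} & F_4^{(1)} & G_2^{(1)} & A_{2n-1}^{(2)} & D_{n+1}^{(2)} & E_6^{(2)} & D_4^{(3)}
 & A_2^{(2)} & A_{2n}^{(2)}\,(n\ge2)\\ \hline
\fg^{\sh} & A_1 & A_{n-1} & A_2 & A_1 & D_n & A_1{\times}A_1 & A_3 & A_2 & A_1 & B_n\\
r & 2&2&2&3&2&2&2&3&4&2
\end{array}
\]
\end{CorA}

We have not been able to remove (F). Without it the module generated by an extremal vector need not be determined by
its weight (Remark \ref{Rem:limit}), so even the correct statement is unclear. We do not treat crystals.

The method has several sources. The modules $\V(\mu)$ use the vertex operators of \cite{FK,MRY} for the long roots,
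in the spirit of the non-simply laced constructions in \cite{GNOS,BT}. The filtration used for Theorem B is the
quasi-particle filtration of Feigin and Stoyanovsky \cite{FS} (see also \cite{AK}), and we detect its layers with the
projections of Georgiev \cite{Ge}. We apply this filtration to the long roots only. Its layers then turn out to be
families of generalized Demazure modules for $\fg^{\sh}$, of the kind that occurs in \cite{N2}.

The article is organized as follows. Section 2 contains notation and lemmas on $\hfg$. Section 3 defines the modules.
Theorem B is proved in Section 4. Section 5 prepares the filtration of $W^{\sh}(\gl)$, and Section 6 proves Theorem A and
the corollaries.

\medskip
\noindent\textbf{Index of notation}

\smallskip
\noindent Section 2: $I^{\sh}$, $I^{\lo}$, $Q^{\sh}$, $Q^{\lo}$, $\fl$, $\fh^{\perp}$, $\hfg$, $\Cg$, $x(z)$,
$\langle G\rangle$.\\
Section 3: $W(\gl)$, $W^{\sh}(\gl)$, $Z(\mu)$, $v_\mu$, $\D^{\sh}(j,\mu)$, $E^{\pm}$, $T^{\gamma}$, $\V(\mu)$, $\D(\mu)$.\\
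Section 4: $M^{\mu}$, $\fa$, $\rho$, $\gamma_a$, $G_\rho$, $P_\rho$, $\Phi_\rho$, $d_\rho$, $\theta$, $\Psi_\rho$.

\section{Notation and elementary lemmas}

Let $\fh$ be the Cartan subalgebra of $\fg$. We identify $\fh$ with $\fh^*$ by a nondegenerate invariant form with
$(\ga_i,\ga_j)=a_{ij}/k_i$, so that $\ga_i^\vee=k_i\ga_i$. The simple roots are linearly independent.
Let $Q$, $P$ and $P_+$ be the root lattice, the set of integral weights and the set of dominant integral weights,
and put $Q_+=\sum_i\Z_{\ge0}\ga_i$. Write $I=I^{\sh}\sqcup I^{\lo}$ for the division into short and long indices, and
$Q=Q^{\sh}\oplus Q^{\lo}$ accordingly. Note that $(\gamma,\mu)\in\Z$ for $\gamma\in Q^{\lo}$ and $\mu\in P$.

We assume (F) from now on. Let $\fg^{\sh}=\fn_-^{\sh}\oplus\fh^{\sh}\oplus\fn_+^{\sh}$ have positive roots
$\Delta_+^{\sh}$, and let $\fh^\perp$ be the orthogonal complement of $\fh^{\sh}$ in $\fh$. Then
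$\fh=\fh^{\sh}\oplus\fh^\perp$. Put $\fl=\fg^{\sh}\oplus\fh^\perp$.

The Lie algebra $\hfg$ is generated by a central element $K$ and by symbols $ht^n$ (linear in $h\in\fh$),
$e_it^n$, $f_it^n$ $(i\in I,\ n\in\Z)$. We write $x=xt^0$. The relations are
\begin{equation}\label{eq:rel}
\begin{gathered}
{}[ht^m,h't^n]=m\delta_{m,-n}(h,h')K,\qquad [e_it^m,e_it^n]=[f_it^m,f_it^n]=0,\\
[ht^m,e_it^n]=(h,\ga_i)e_it^{m+n},\qquad [ht^m,f_it^n]=-(h,\ga_i)f_it^{m+n},\\
[e_it^m,f_jt^n]=\delta_{ij}(\ga_i^\vee t^{m+n}+k_im\delta_{m,-n}K),
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:Serre}
(\ad e_i)^{1-a_{ij}}e_jt^n=(\ad f_i)^{1-a_{ij}}f_jt^n=0\qquad(i\ne j).
\end{equation}
The algebra $\hfg$ is graded by $Q$ and by the degree in $t$. The \emph{current algebra} $\Cg$ is the subalgebra
generated by the $ht^n$, $e_it^n$, $f_it^n$ with $n\ge0$. There is an evident surjection from $\hfg$ to the central
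extension $\fg\otimes\C[t^{\pm1}]\oplus\C K$, which shows that $K\notin\Cg$.

\begin{Lem}\label{Lem:Levi}
Let $J\subseteq I$ be of finite type. The above surjection is injective on the subalgebra generated by $K$, the $ht^n$,
and the $e_it^n$, $f_it^n$ with $i\in J$.
\end{Lem}

\begin{proof}
The weights of this subalgebra lie in $Q_+\cup(-Q_+)$ by (\ref{eq:rel}). For $i\in J$ the operators $\ad e_i$ and
$\ad f_i$ are locally nilpotent, so the Weyl group of $J$ permutes the weights of the subalgebra and those of the kernel.
As in Serre's theorem, every weight is therefore conjugate to some $c\ga_i$ with $c\ge0$. This weight space is zero for
$c\ge2$, and is spanned by generators for $c=0,1$. So it meets the kernel trivially.
\end{proof}

Hence $\hfg$ contains $\hfl=\fl\otimes\C[t^{\pm1}]\oplus\C K$, and $\Cg$ contains $\fl[t]=\fl\otimes\C[t]$.
If $\fg$ is of finite type, then $\Cg=\fg\otimes\C[t]$.

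For a Laurent polynomial $g(t)$ define $x\otimes g$ by linearity. Put $x(z)=\sum_n xt^nz^{-n-1}$, and let $x^+(z)$ and
$x^-(z)$ be the sums over $n\ge0$ and $n<0$. A vector in a $\hfg$-module is \emph{smooth} if all generators of
sufficiently large degree kill it, and a module is smooth if all its vectors are. A module is \emph{integrable} if $\fh$
acts diagonally and all $e_i$, $f_i$ act locally nilpotently. It has \emph{level one} if $K$ acts as $1$.

We recall a consequence of Garland's identity \cite[\S2.3]{CV}. If a vector $v$ in an $\mathfrak{sl}_2[t]$-module
satisfies $et^kv=0$ and $ht^kv=\delta_{k0}nv$ for $k\ge0$, and $f^{n+1}v=0$, then
\begin{equation}\label{eq:Garland}
\sum_{n_1+\dots+n_c=s}ft^{n_1}\cdots ft^{n_c}v=0\qquad\text{whenever }c\ge1,\ c+s>n.
\end{equation}

\begin{Lem}\label{Lem:local}
Let $i\ne j$.\\
{\normalfont(i)} $(z-w)^{-a_{ij}}[f_i(z),f_j(w)]=0$, and the same holds for $e_i,e_j$.\\
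{\normalfont(ii)} A module generated by a smooth vector is smooth.\\
{\normalfont(iii)} On a smooth module, for $a,b\ge1$,
\[(z-w)^{\min(-a\,a_{ji},\,-b\,a_{ij})}[f_i(z)^a,f_j(w)^b]=0.\]
\end{Lem}

\begin{proof}
(i) Put $n=-a_{ij}$ and $X=f_j(w)$. For $x\in\{e_i,\ga_i^\vee,f_i\}$ and $k\ge0$, let $xu^k$ act on
$\hfg[[w^{\pm1}]]$ as $\ad(x\otimes(t-w)^k)$. This is an action of $\mathfrak{sl}_2[u]$, and $X$ satisfies the hypothesis
of (\ref{eq:Garland}). In particular $[f_i\otimes(t-w)^n,X]=0$. Applying $\ad(\ga_i^\vee t^m)$ gives
$[f_i\otimes t^m(t-w)^n,X]=0$ for all $m\in\Z$, which is the claim. The case of $e_i,e_j$ is symmetric.

(ii) Let $A(z),B(w)$ be among the generating series, and let $v$ be smooth. By (i) and (\ref{eq:rel}),
$(z-w)^NA(z)B(w)v=(z-w)^NB(w)A(z)v$ for some $N$. So this series has exponents bounded below in both variables.
Multiplying by $(z-w)^{-N}$, expanded in nonnegative powers of $w$, recovers $A(z)B(w)v$. Hence every coefficient of
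$B(w)v$ is smooth.

(iii) Let $A(z)$ be a power of $f_i(z)$. We first note that
\begin{equation}\label{eq:power}
(z-w)^N[A(z),f_j(w)]=0\quad\Longrightarrow\quad(z-w)^{bN}[A(z),f_j(w)^b]=0.
\end{equation}
Indeed, $\prod_c(z-w_c)^N$ kills $[A(z),f_j(w_1)\cdots f_j(w_b)]$, and we may put $w_c=w$ because the $f_jt^m$ commute.
So, by symmetry between $i$ and $j$, it suffices to show $(z-w)^n[f_i(z)^a,X]=0$.

We have $\ad f_i^+(z)=\sum_{k\ge0}(z-w)^{-k-1}f_iu^k$. By (\ref{eq:Garland}), the series
$(z-w)^n(\ad f_i^+(z))^cX$ is a polynomial in $z$ for every $c$. Now $f_i(z)^aX$ is a linear combination of the products
\[f_i^-(z)^{a-c-c'}\,\big((\ad f_i^+(z))^cX\big)\,f_i^+(z)^{c'}.\]
So for any vector $v$ in the module $M$, the series $(z-w)^nf_i(z)^aXv$ has exponents bounded below in both variables.
Therefore $(z-w)^n[f_i(z)^a,X]v$ lies in $M((w))((z))$, where multiplication by $z-w$ is injective.
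It is killed by a power of $z-w$, by (i) and by (\ref{eq:power}) with $i,j$ interchanged. Hence it is zero.
\end{proof}

\begin{Lem}\label{Lem:Serre}
Suppose that operators on a space $M$ satisfy {\normalfont(\ref{eq:rel})}, that $\fh$ acts diagonally, and that all
$e_i,f_i$ are locally nilpotent. Then {\normalfont(\ref{eq:Serre})} holds.
\end{Lem}

\begin{proof}
The operator $(\ad f_i)^{1-a_{ij}}f_jt^n$ commutes with $e_i$ and has negative weight for $\ad\ga_i^\vee$. For every
finite-dimensional $\mathfrak{sl}_2$-submodule $V\subseteq M$, the module $\mathrm{Hom}(V,M)$ is locally finite, so the
operator vanishes on $V$. The other relation is symmetric.
\end{proof}

For a series $G$ with coefficients in a vector space $M$, let $\langle G\rangle\subseteq M$ be the span of its coefficients.
If $G\in M((z_1))\cdots((z_n))$ and $g$ is a nonzero polynomial, then
\begin{equation}\label{eq:span}
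\langle gG\rangle=\langle G\rangle .
\end{equation}
Indeed, a linear form kills $gG$ if and only if it kills $G$, since $\C((z_1))\cdots((z_n))$ is a field.

\section{Weyl modules and Demazure modules}

\subsection{Weyl modules}

\begin{Def}\label{Def:Weyl}
For $\gl\in P_+$, the \emph{Weyl module} $W(\gl)$ is the graded $\Cg$-module with a generator $v$ of degree $0$ and relations
\[
e_it^nv=0,\qquad ht^nv=\delta_{n0}(\gl,h)v,\qquad f_i^{(\gl,\ga_i^\vee)+1}v=0
\qquad(i\in I,\ h\in\fh,\ n\ge0).
\]
\end{Def}

The module $W(\gl)$ is integrable, and is spanned by the monomials in the $f_it^n$ applied to $v$. The same relations with
$i\in I^{\sh}$ define the finite-dimensional $\fl[t]$-module $W^{\sh}(\gl)$, for any $\gl$ that is dominant for $\fg^{\sh}$.

\begin{Rem}
Let $\fg$ be untwisted affine, with scaling element $d\in\fh$. Apart from the generators $dt^n$, the relations of $\hfg$ are
the presentation of the toroidal Lie algebra \cite{MRY}, \cite[\S2.2]{Ko}. The $dt^n$ act on that algebra as vector fields.
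For $n>0$ they preserve the left ideal that defines the Weyl module, because $[dt^n,f_0^c]$ is proportional to
$[\ga_0^\vee t^n,f_0^c]$. So $W(\gl)$ is the graded local Weyl module of \cite{Ko}.
\end{Rem}

\subsection{Demazure modules for the short subalgebra}

For a simple factor $\fs$ of $\fg^{\sh}$, let $r_\fs$ be the least $k_i$ among its vertices. If $K$ acts as $j$, then the affine
algebra $\hfs$ acts at level $jr_\fs$ in the usual normalization.

Let $\mu\in P$ and $j\ge1$. For each $\fs$, take the irreducible integrable highest weight $\hfs$-module of level $jr_\fs$
that has an extremal vector whose finite weight is the restriction of $\mu$. Let $Z(j,\mu)$ be the tensor product of these
modules with the Fock module of $\fh^\perp\otimes\C[t^{\pm1}]\oplus\C K$ on which $K=j$ and $\fh^\perp$ acts by $\mu$.
This is an irreducible $\hfl$-module. Let $v_\mu$ be the product of the extremal vectors and the Fock vacuum.
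If $\mu$ is dominant for $\fg^{\sh}$, put
\[\D^{\sh}(j,\mu)=U(\fl[t])v_\mu ,\]
with $v_\mu$ in degree $0$. We omit $j$ when $j=1$.

Call $\nu\in P$ a \emph{dominant coweight} if $(\nu,\ga_i)\in\Z_{\ge0}$ for all $i\in I^{\sh}$. An example is $-\ga_l$ with
$l\in I^{\lo}$. We use three known facts.

\begin{itemize}
\item[(S1)] (\cite{FL2}, \cite[Proposition 3.6]{N1}.) $\D^{\sh}(\mu)$ is the quotient of $W^{\sh}(\mu)$ by
\begin{equation}\label{eq:Dem}
(f_\gb t^n)^{\max\{0,\,(\mu,\gb^\vee)-2n/(\gb,\gb)\}+1}v=0\qquad(\gb\in\Delta_+^{\sh},\ n\ge0).
\end{equation}
\item[(S2)] (\cite[\S\S1,3]{CV}.) For a dominant coweight $\nu$, the module $\D^{\sh}(j,j\nu)$ is the quotient of
$W^{\sh}(j\nu)$ by the relations $f_\gb t^{(\nu,\gb)}v=0$ $(\gb\in\Delta_+^{\sh})$. By taking commutators, the relations for
simple $\gb$ suffice.
\item[(S3)] (\cite{CP,CFK}.) Let a $\fg^{\sh}[t]$-module be generated by a vector $v$ which is killed by $\fn_+^{\sh}[t]$
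and by a power of each $f_i$. Suppose $(h\otimes g)v=\sum_s(\gl_s,h)g(c_s)v$ for $h\in\fh^{\sh}$, with dominant $\gl_s$ and
distinct scalars $c_s$. Then the module is a quotient of $\bigotimes_sW^{\sh}(\gl_s)_{c_s}$, where the subscript $c$ denotes
pullback by $t\mapsto t+c$.
\end{itemize}

\begin{Lem}\label{Lem:gen}
Let $\mu$ be dominant for $\fg^{\sh}$. Let $\nu_s$ be finitely many dominant coweights, let $1\le j_s\le p$, and put
$\gamma_a=\sum_{j_s\ge a}\nu_s$. Then
\[
\dim U(\fn_-^{\sh}[t])(v_{\mu+\gamma_1}\otimes v_{\gamma_2}\otimes\dots\otimes v_{\gamma_p})
=\dim\D^{\sh}(\mu)\prod_s\dim\D^{\sh}(j_s,j_s\nu_s).
\]
\end{Lem}

\begin{proof}
We may treat one simple factor $\fs$ at a time. Put $\Omega=r_\fs\gL_0$, and compute modulo the null root.
Let $\hfb$ be the Borel subalgebra of $\hfs$, and $\mathsf D_w$ the Demazure operators. We use the following theorem of
\cite{LLM}, in the form given in \cite[\S2.2]{N3}. Let $\gL^1,\dots,\gL^p$ be dominant, and let $w_1,\dots,w_p$ be elements of
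the extended affine Weyl group whose lengths add in $w_1\cdots w_p$. Then the tensor product of extremal vectors of weights
$w_1\cdots w_a\gL^a$ $(1\le a\le p)$ generates a $\hfb$-module of character
\[\mathsf D_{w_1}\big(e^{\gL^1}\mathsf D_{w_2}(e^{\gL^2}\cdots\mathsf D_{w_p}e^{\gL^p})\big).\]

Let $w_0$ be the longest element of the finite Weyl group, and let $\tau(\nu)$ be the translation that takes $\Omega$ to
$\Omega+w_0\nu$. Write $\Omega+w_0\mu=y\gL$ with $\gL$ dominant and $y$ of maximal length. Then $y$ moves the fundamental
alcove into the antidominant chamber. Counting separating walls shows that lengths add in $\prod_s\tau(\nu_s)\cdot y$.
Take $\gL^1=\dots=\gL^{p-1}=\Omega$, $\gL^p=\gL$ and, with $\gamma_{p+1}=0$,
\[w_a=\tau(\gamma_{p-a+1}-\gamma_{p-a+2})\quad(a<p),\qquad w_p=\tau(\gamma_1-\gamma_2)y.\]
The resulting $\hfb$-module is the module in the lemma, generated from its lowest weight vector.

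Modulo the null root, Demazure operators commute with multiplication by characters of finite-dimensional $\fs$-modules
(cf.\ \cite{FL1}). In the character formula, $\mathsf D_{\tau(\nu_s)}$ is applied to $e^{j_s\Omega}$ times such a character.
So it multiplies that character by the character of $\D^{\sh}(j_s,j_s\nu_s)$. The innermost term $\mathsf D_ye^{\gL}$ gives
the character of $\D^{\sh}(\mu)$.
\end{proof}

\subsection{Level one modules and Demazure modules}

Let $\C\{Q^{\lo}\}$ be the algebra with invertible generators $T_l$ $(l\in I^{\lo})$ and relations
$T_lT_{l'}=(-1)^{a_{ll'}}T_{l'}T_l$. It has a basis of ordered monomials $T^\gamma$ $(\gamma\in Q^{\lo})$. For $\mu\in P$ put
\[\V(\mu)=Z(\mu)\otimes\C\{Q^{\lo}\}.\]
On $Z(\mu)\otimes T^\gamma$ we let $K$, $ht^n$, $e_i(z)$ and $f_i(z)$ $(i\in I^{\sh})$ act through the first factor as
\[
1,\qquad ht^n+\delta_{n0}(h,\gamma),\qquad(-z)^{(\ga_i,\gamma)}e_i(z),\qquad(-z)^{-(\ga_i,\gamma)}f_i(z).
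\]
Up to an automorphism that changes signs of root vectors, this is the twist of $Z(\mu)$ by translation by the coweight
$\gamma$. So there is an isomorphism of $\hfl$-modules
\begin{equation}\label{eq:flow}
Z(\mu)\otimes T^\gamma\cong Z(\mu+\gamma),\qquad v_\mu\otimes T^\gamma\mapsto v_{\mu+\gamma}.
\end{equation}
For $\ga\in\fh$ set
\[
E^-(\ga,z)=\exp\sum_{n>0}\frac{\ga t^{-n}}{n}z^n,\qquad E^+(\ga,z)=\exp\Big(-\sum_{n>0}\frac{\ga t^{n}}{n}z^{-n}\Big).
\]
For $\ga=\pm\ga_l$ with $l\in I^{\lo}$, put $X_\ga(z)=E^-(\ga,z)E^+(\ga,z)T_l^{\pm1}z^{\ga}$, where $z^\ga$ acts on a vector of
weight $\eta$ as $z^{(\ga,\eta)}$. Let $e_l(z)=X_{\ga_l}(z)$ and $f_l(z)=X_{-\ga_l}(z)$.

\begin{Prop}
These formulas make $\V(\mu)$ an irreducible, smooth, integrable $\hfg$-module of level one.
\end{Prop}

\begin{proof}
The Heisenberg relations give $[ht^n,X_\ga(z)]=(h,\ga)z^nX_\ga(z)$. For $\gb_1,\dots,\gb_n\in\{\pm\ga_l\mid l\in I^{\lo}\}$ they give
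\begin{equation}\label{eq:product}
X_{\gb_1}(z_1)\cdots X_{\gb_n}(z_n)=\prod_{a<b}(z_a-z_b)^{(\gb_a,\gb_b)}\,\mathbf E^-\mathbf E^+\,
T^{\gb_1}\cdots T^{\gb_n}\prod_az_a^{\gb_a},
\end{equation}
where $\mathbf E^\pm=\prod_aE^\pm(\gb_a,z_a)$. Hence $X_\ga$ and $X_\gb$ commute when $(\ga,\gb)\ge0$, and the usual
computation \cite{FK} gives the required value of $[e_l(z),f_l(w)]$.

Next let $x$ be $e_i$ or $f_i$ with $i\in I^{\sh}$. Let $\gb$ be its weight, and put $c=(\ga,\gb)$. We have
\[
x(z)E^-(\ga,w)=(1-w/z)^cE^-(\ga,w)x(z),\quad E^+(\ga,w)x(z)=(1-z/w)^cx(z)E^+(\ga,w),
\]
together with $x(z)T^\ga=(-z)^cT^\ga x(z)$ and $w^\ga x(z)=w^cx(z)w^\ga$. If $c\ge0$, both $x(z)X_\ga(w)$ and $X_\ga(w)x(z)$
are therefore equal to $(w-z)^cE^-(\ga,w)T^\ga x(z)E^+(\ga,w)w^\ga$. So $[e_i(z),f_l(w)]=[f_i(z),e_l(w)]=0$.
This proves (\ref{eq:rel}). Smoothness is clear.

For short $i$, the operators $e_i,f_i$ are locally nilpotent by (\ref{eq:flow}). Let $u$ have weight $\eta$. By
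(\ref{eq:product}), every term of $X_\ga(z_1)\cdots X_\ga(z_n)u$ has total degree at least $n(n-1)+n(\ga,\eta)-C$, with $C$
independent of $n$. So the coefficient of $(z_1\cdots z_n)^{-1}$ vanishes for large $n$, and $e_l,f_l$ are locally nilpotent
for long $l$. Lemma \ref{Lem:Serre} now gives (\ref{eq:Serre}).

A submodule is stable under $T_l^{\pm1}$, because $T^\ga z^\ga=E^-(-\ga,z)X_\ga(z)E^+(-\ga,z)$. It is the sum of its
intersections with the spaces $Z(\mu)\otimes T^\gamma$, since their weights lie in distinct cosets of $Q^{\sh}$. These spaces are
irreducible over $\hfl$, so $\V(\mu)$ is irreducible.
\end{proof}

We write $v_\mu$ also for $v_\mu\otimes1\in\V(\mu)$.

\begin{Def}
For $\mu\in P_+$, the \emph{Demazure module} of level one is $\D(\mu)=U(\Cg)v_\mu\subseteq\V(\mu)$.
\end{Def}

\begin{Rem}\label{Rem:extremal}
The vector $v_\mu$ is extremal in the usual sense: it is killed by $ht^n$ for $n>0$, and by the root vector of weight $\gb$ and
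degree $n$ whenever $\gb$ is a real root of $\fg$ with $(\mu,\gb)+n\ge0$. To see this, consider the lines $\C u\otimes T^\gamma$
with $u$ extremal in $Z(\mu)$. They have the corresponding property for $\gb=\pm\ga_i$, and the simple reflections permute
them, by (\ref{eq:flow}) and (\ref{eq:product}). In particular, in finite type $\D(\mu)$ is the module $\D(1,\mu)[0]$ of \cite{N1}.
\end{Rem}

\begin{Lem}\label{Lem:hw}
Let $u\in Z(\mu)$ have weight $\gl\in P_+$ and be killed by $\fn_+^{\sh}[t]$ and by $\fh\otimes t\C[t]$. Then
$u\otimes1\in\V(\mu)$ satisfies the defining relations of $W(\gl)$.
\end{Lem}

\begin{proof}
For long $l$, the series $e_l(z)(u\otimes1)=z^{(\gl,\ga_l)}E^-(\ga_l,z)u\otimes T_l$ has no pole. So $e_lt^n$ kills $u\otimes1$
for $n\ge0$. The last relation in Definition \ref{Def:Weyl} follows from integrability.
\end{proof}

\section{Defining relations of Demazure modules}

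Fix $\mu\in P_+$, and let $M^\mu$ be the quotient of $W(\mu)$ by the relations (\ref{eq:Dem}). By (S1) and Lemma \ref{Lem:hw}
there is a surjection $M^\mu\to\D(\mu)$ with $v\mapsto v_\mu$. This section proves the following.

\begin{Thm}\label{Thm:rel}
The map $M^\mu\to\D(\mu)$ is an isomorphism. In particular $\D(\mu)$ is graded.
\end{Thm}

\subsection{A filtration by long roots}

Fix $p\ge1$. We shall prove injectivity on the span of the monomials in the $f_it^n$ that have at most $p$ long factors.
Let $K$ act on $M^\mu$ as $p$, and put
\[M=U(\hfg)\otimes_{U(\Cg\oplus\C K)}M^\mu,\qquad\fa=\fn_-^{\sh}[t].\]
The module $M$ contains $M^\mu$ by the PBW theorem, and it is smooth by Lemma \ref{Lem:local}(ii).

Let $\rho=(\rho^l)_{l\in I^{\lo}}$ be a tuple of partitions of total size at most $p$. Fix an order on $I^{\lo}$, and number the
parts of $\rho$ by an index $s$, one partition after another. Say that part $s$ has size $j_s$ and belongs to $\rho^{l_s}$. Put
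\[
b_{ss'}=(\ga_{l_s},\ga_{l_{s'}})\min(j_s,j_{s'}),\qquad\gamma_a=-\sum_{j_s\ge a}\ga_{l_s}\quad(1\le a\le p),
\]
and define
\[
G_\rho(w)=\prod_sw_s^{(\mu,\ga_{l_s})}\prod_{s<s',\ l_s\ne l_{s'}}(w_s-w_{s'})^{-b_{ss'}}\ \prod_sf_{l_s}(w_s)^{j_s}\,v.
\]
By Lemma \ref{Lem:local}(iii), any factor $f_{l_s}(w_s)^{j_s}$ in this expression may be moved next to $v$. By (\ref{eq:Garland}),
$f_l(w)^jv$ has a pole of order at most $(\mu,\ga_l)$. Hence $G_\rho\in M[[w]]$. Call a series \emph{symmetric} if it is invariant
under permutations of variables $w_s$ that have the same pair $(l_s,j_s)$. The series $G_\rho$ is symmetric.

Order the tuples with given sizes $(|\rho^l|)_l$ lexicographically, comparing partitions lexicographically as well. Put
\[P_\rho=U(\fa)\langle G_\rho\rangle,\qquad P_{>\rho}=\sum_{\sigma>\rho}P_\sigma,\qquad P_{\ge\rho}=P_\rho+P_{>\rho}.\]

\begin{Lem}\label{Lem:div}
There is a symmetric series $\Phi_\rho\in(M/P_{>\rho})[[w]]$ such that
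\[G_\rho\equiv\prod_{s<s',\ l_s=l_{s'}}(w_s-w_{s'})^{b_{ss'}}\cdot\Phi_\rho\pmod{P_{>\rho}}.\]
We have $P_{\ge\rho}/P_{>\rho}=U(\fa)\langle\Phi_\rho\rangle$.
\end{Lem}

\begin{proof}
Let $G$ be the series attached to the tuple that has the same sizes as $\rho$ and all parts equal to $1$. If the variables of $G$
are set equal in groups according to a tuple $\sigma$, the result is $G_\sigma$ times a product of powers of the $w_s$ and of
differences $w_s-w_{s'}$ with $l_s\ne l_{s'}$.

Let $s\ne s'$ satisfy $l_s=l_{s'}$ and $j=j_s\ge j'=j_{s'}$. Specialize the variables of $G$ that belong to all other parts of
$\rho$, and reduce modulo $P_{>\rho}$. We obtain a series $H(x_1,\dots,x_j;y_1,\dots,y_{j'})$, invariant under all permutations of the
displayed variables. Replacing the parts $j,j'$ by $j+1,1,\dots,1$ increases $\rho$, so
\[H(w_s,\dots,w_s;w_s,y_2,\dots,y_{j'})=0.\]
Differentiating in $w_s$ and using invariance, we find that $\partial H/\partial y_1$ vanishes on the same locus.
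Hence $H(w_s,\dots,w_s;y)$ is divisible by $\prod_c(y_c-w_s)^2$. Putting all $y_c=w_{s'}$ gives divisibility by
$(w_s-w_{s'})^{2j'}$, and $2j'=b_{ss'}$. All the linear factors involved are pairwise coprime, so the first assertion follows.
The second follows from (\ref{eq:span}).
\end{proof}

\subsection{An upper bound}

Put $\nu_s=-\ga_{l_s}$ and
\[d_\rho=\dim\D^{\sh}(\mu)\prod_s\dim\D^{\sh}(j_s,j_s\nu_s).\]
We let $\fl[t]$ act on series coefficientwise. For any vector space $N$, the $\C[w]$-module $N[[w]]$ is torsion-free, so it embeds
in $N[[w]]\otimes_{\C[w]}\C(w)$.

\begin{Lem}\label{Lem:upper}
The $\C(w)$-span of $U(\fa)\Phi_\rho$ has dimension at most $d_\rho$.
\end{Lem}

\begin{proof}
It suffices to prove this for $G_\rho$. Consider the $\fg^{\sh}\otimes\C(w)[t]$-module generated by $G_\rho$.
By (\ref{eq:rel}) and (\ref{eq:Serre}), the vector $G_\rho$ is killed by $\fn_+^{\sh}[t]$ and by a power of each short $f_i$, and
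\[(h\otimes g)G_\rho=\Big((\mu,h)g(0)+\sum_sj_s(\nu_s,h)g(w_s)\Big)G_\rho .\]
Facts (S1)--(S3) apply after extending scalars to the algebraic closure of $\C(w)$, which is isomorphic to $\C$.
By (S3), our module is a quotient of
\[W^{\sh}(\mu)_0\otimes\bigotimes_sW^{\sh}(j_s\nu_s)_{w_s}.\]
A polynomial $g$ that vanishes to high order at all but one of the points $0,w_1,w_2,\dots$ acts on one tensor factor only, and its
expansion at the remaining point can be prescribed to any order. So we can impose relations on each factor separately.

By Lemma \ref{Lem:local}(iii), for short $i$ the operator $f_i\otimes g$ commutes with $f_{l_s}(w_s)^{j_s}$ when
$(t-w_s)^{(\nu_s,\ga_i)}$ divides $g$. Take $g$ congruent to this power at $w_s$ and to $0$ at the other points, to high order.
Then $(f_i\otimes g)G_\rho=0$. By (S2), the factor at $w_s$ may be replaced by $\D^{\sh}(j_s,j_s\nu_s)$.

Now take $g$ congruent to $t^n$ at $0$ and to $0$ at every $w_s$, to high order. For $\gb\in\Delta_+^{\sh}$, the element
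$f_\gb\otimes g$ is an iterated bracket of elements $f_i\otimes g'$ that commute with all the $f_{l_s}(w_s)^{j_s}$. So it may be moved
next to $v$, where (\ref{eq:Dem}) applies. By (S1), the factor at $0$ may be replaced by $\D^{\sh}(\mu)$.
\end{proof}

\subsection{The layers inside level one modules}

The vector $v_0\in\V(0)$ is killed by $\Cg$. Hence there is a $\hfg$-linear map
\[
\theta\colon M\to\V:=\V(\mu)\otimes\V(0)^{\otimes(p-1)},\qquad v\mapsto v_\mu\otimes v_0\otimes\dots\otimes v_0,
\]
and its restriction to $M^\mu$ has the same kernel as $M^\mu\to\D(\mu)$. Let $\pi_\rho$ be the projection of $\V$ onto the summand
in which the $a$-th factor has component $T^{\gamma_a}$ for every $a$. This projection is $\hfl$-linear.

\begin{Lem}\label{Lem:proj}
The map $\pi_\rho\theta$ kills $P_{>\rho}$. Up to a nonzero scalar,
\begin{equation}\label{eq:image}
\pi_\rho\theta(\Phi_\rho)=\bigotimes_{a=1}^p\Big(\prod_{j_s\ge a}E^-(\nu_s,w_s)\Big)(u_a\otimes T^{\gamma_a}),
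\end{equation}
where $u_1=v_\mu$ and $u_a=v_0$ for $a>1$.
\end{Lem}

\begin{proof}
On $\V$ we have $f_l(w)=\sum_af_l^{(a)}(w)$, where $f_l^{(a)}$ acts on the $a$-th factor. By (\ref{eq:product}),
$f_l^{(a)}(w)^2=0$. Hence $f_l(w)^j=j!\sum_{|A|=j}\prod_{a\in A}f_l^{(a)}(w)$, where $A\subseteq\{1,\dots,p\}$.

The terms of $\theta(G_\sigma)$ that survive $\pi_\rho$ therefore correspond to families of $(0,1)$-matrices, one for each $l$, with
row sums $\sigma^l$ and with column sums the conjugate of $\rho^l$. Such a matrix exists only if $\sigma^l\le\rho^l$ in the
dominance order. This excludes $\sigma>\rho$. For $\sigma=\rho$ the matrix is unique, and part $s$ uses $A=\{1,\dots,j_s\}$.
By (\ref{eq:product}), this term of $\prod_sf_{l_s}(w_s)^{j_s}\theta(v)$ is a nonzero constant times
\[\prod_sw_s^{-(\mu,\ga_{l_s})}\prod_{s<s'}(w_s-w_{s'})^{b_{ss'}}\]
times the right side of (\ref{eq:image}).
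\end{proof}

Split each $\nu_s$ according to $\fh=\fh^{\sh}\oplus\fh^\perp$, and collect the $p$ Fock modules of $\fh^\perp$. Then the right
side of (\ref{eq:image}) becomes $\Psi_\rho(w)\otimes E(w)$. Here $\Psi_\rho$ is a symmetric series, $\fa$ acts on the factor
$\Psi_\rho$ only, and $E(w)$ is the result of applying
\[
\exp\Big(-\sum_{a,\,l,\,n>0}\frac{(\ga_l^\perp t^{-n})^{(a)}}{n}\sum_{l_s=l,\ j_s\ge a}w_s^n\Big)
\]
to the vacuum. We note two properties.

\begin{itemize}
\item[(a)] $\dim U(\fa)\Psi_\rho(0)=d_\rho$, by (\ref{eq:flow}) and Lemma \ref{Lem:gen}.
\item[(b)] Let $R$ be the ring of symmetric polynomials in $w$. Every $g\in R$ is the value of a linear form on $E(w)$.
Indeed, the projections $\ga_l^\perp$ of the long simple roots to $\fh^\perp$ are linearly independent. So we obtain all
polynomials in the power sums $\sum_{l_s=l,\,j_s\ge a}w_s^n$, and these generate $R$.
\end{itemize}

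Choose homogeneous $X_1,\dots,X_{d_\rho}\in U(\fa)$ such that the $X_b\Psi_\rho(0)$ are linearly independent. Let $R^*$ be the graded
dual of $R$. An element $\xi\in R^*$ can be evaluated on any symmetric series, and the value is a finite linear combination of
its coefficients.

\begin{Prop}\label{Prop:layer}
The map
\[(R^*)^{d_\rho}\to P_{\ge\rho}/P_{>\rho},\qquad(\xi_b)\mapsto\sum_b\xi_b(X_b\Phi_\rho)\]
is bijective, and $\pi_\rho\theta$ is injective on $P_{\ge\rho}/P_{>\rho}$.
\end{Prop}

\begin{proof}
Choose linear forms $\psi_{b'}$ with $\psi_{b'}(X_b\Psi_\rho(0))=\delta_{bb'}$. The matrix $c_{bb'}=\psi_{b'}(X_b\Psi_\rho(w))$ has
entries in the completion $\widehat R$ of $R$. Its constant term is the identity, so it is invertible over $\widehat R$.

Suppose that $\pi_\rho\theta$ kills $\sum_b\xi_b(X_b\Phi_\rho)$. By (b), $\sum_b\xi_b(gc_{bb'})=0$ for all $b'$ and all $g\in R$.
The same then holds for $g\in\widehat R$. Since $c$ is invertible, all $\xi_b$ vanish.

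It remains to prove surjectivity. By (b) with $g=1$, there are linear forms on $M/P_{>\rho}$ that send $X\Phi_\rho$ to
$\psi_{b'}(X\Psi_\rho)$ for every $X\in U(\fa)$. So the $X_b\Phi_\rho$ are linearly independent over $\C(w)$. By Lemma
\ref{Lem:upper}, for each $X\in U(\fa)$ there are polynomials $g\ne0$ and $g_b$ with
\[g\,X\Phi_\rho=\sum_bg_b\,X_b\Phi_\rho .\]
Applying the linear forms gives $g\,\psi_{b'}(X\Psi_\rho)=\sum_bg_bc_{bb'}$. Since $c$ is invertible, $g_b/g\in\C[[w]]$.
Hence $\langle X\Phi_\rho\rangle\subseteq\sum_b\langle X_b\Phi_\rho\rangle$, and Lemma \ref{Lem:div} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:rel}}

Put $P'=\sum_\rho P_\rho$. Tuples with different sizes contribute weights in different cosets of $Q^{\sh}$. For fixed sizes, an
element of $P_{\ge\rho}$ killed by $\theta$ lies in $P_{>\rho}$, by Proposition \ref{Prop:layer}. So $\theta$ is injective on $P'$.

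Let $P''\subseteq M$ be the span of all monomials in the $f_it^n$ $(i\in I,\ n\in\Z)$ with at most $p$ long factors, applied to $v$.
By Lemma \ref{Lem:local}(i) and (\ref{eq:span}), the space $\langle f_{i_1}(z_1)\cdots f_{i_n}(z_n)v\rangle$ does not depend on the
order of the factors. Moving the short factors to the left, we obtain
\[P''=U(\fa^-)P',\qquad\text{where }\fa^-=\fn_-^{\sh}\otimes t^{-1}\C[t^{-1}].\]

Let $N=U(\hfg)\otimes_{U(\Cg\oplus\C K)}\C$ be induced from the trivial module, with generator $\mathbf 1$. There is a $\hfg$-linear map
$M\to\V\otimes N$ with $v\mapsto\theta(v)\otimes\mathbf 1$. Compose it with the projection of $N$ onto the sum of the weight spaces with
weight in $Q^{\sh}$, and call the result $\tilde\theta$. It is $\hfl$-linear, and
\[\tilde\theta(x)=\theta(x)\otimes\mathbf 1\qquad\text{for }x\in M^\mu\text{ and for }x\in P'.\]
For $x\in P'$ this holds because the projection removes every term in which a long $f_lt^n$ acts on $N$, and because $\fa$ kills
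$\mathbf 1$.

The map $U(\fa^-)\otimes\V\to\V\otimes N$, $Y\otimes u\mapsto Y(u\otimes\mathbf 1)$, is injective. Indeed, its leading term for the PBW
filtration is $u\otimes Y\mathbf 1$, and $\fa^-\cap(\Cg\oplus\C K)=0$. Since $\theta$ is injective on $P'$, it follows that
multiplication gives an isomorphism
\begin{equation}\label{eq:free}
U(\fa^-)\otimes P'\cong P'',
\end{equation}
and that $\tilde\theta$ is injective on $P''$. Hence $\theta$ is injective on $M^\mu\cap P''$. As $p$ was arbitrary, the theorem follows.\qed

\section{Filtrations for the short subalgebra}

Let $\fs$ be a simple factor of $\fg^{\sh}$ and $r=r_\fs$. Write $V(\gL)$ for the irreducible integrable highest weight
$\hfs$-modules, and $V_w(\gL)$ for their Demazure submodules. A \emph{flag of level $r$} on a graded $\fs[t]$-module is a finite
filtration whose subquotients are $\fs$-stable Demazure modules of level $r$.

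\begin{Lem}\label{Lem:flag}
Every Weyl module for $\fs[t]$ has a flag of level $r$.
\end{Lem}

\begin{proof}
There is a flag of level one by \cite{FL2,N1}. So it suffices to treat an $\fs$-stable module $V_w(\gL')$ of level one.
For simply laced $\fs$ this is Joseph's theorem \cite{J2} (see \cite[\S4.3]{N1}). We give an argument that covers the other types too.

Put $\gL=(r-1)\gL_0$. We use the following facts on the quantized module $L=V_q(\gL)\otimes V_q(\gL')$.
\begin{itemize}
\item $L$ has a global basis indexed by $B(\gL)\otimes B(\gL')$, and $u_\gL\otimes V_{q,w}(\gL')$ is spanned by the part indexed by
$b_\gL\otimes B_w(\gL')$ (\cite{Lu,K1}; see \cite[\S\S2--3]{K2}).
\item If a $U_q^+$-submodule is spanned by global basis elements, so is the $U_q$-submodule that it generates. The index set of the
latter is obtained by applying the operators $\tilde f_i$ (\cite{K1}; see \cite[\S2]{K2}).
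\item $b_\gL\otimes B_w(\gL')$ meets each connected component of the crystal in a Demazure crystal or not at all \cite{J1,LLM}.
\end{itemize}
Let $L^n$ be generated by the weight spaces of weight $\gL+\gL'-\gb$ with $\gb$ of height less than $n$. By the second fact, $L^n$ is
spanned by the global basis elements in those components whose highest weight is of this form. The quotient $L^{n+1}/L^n$ is a direct
sum of modules $V_q(\gL'')$, whose highest weight vectors are global basis elements. The map from this direct sum to $L^{n+1}/L^n$
respects bar involutions, integral forms and crystal bases, so it identifies the global bases (cf.\ \cite[\S27.1]{Lu}).

By the first and third facts, the filtration induced on $u_\gL\otimes V_{q,w}(\gL')$ has direct sums of Demazure modules as subquotients.
They are $U_q(\fs)$-stable, since $u_\gL$ spans a trivial $U_q(\fs)$-module. All the spaces involved are spanned by global basis elements,
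so we may specialize to $q=1$. There $\fs[t]$ kills $u_\gL$, and we get the required flag.
\end{proof}

\begin{Lem}\label{Lem:extend}
Let $0=N_0\subseteq\dots\subseteq N_k=N$ be a flag of level $r$, with $N_j/N_{j-1}\cong V_{w_j}(\gL^j)$. Then each map
$N_j\to V_{w_j}(\gL^j)\subseteq V(\gL^j)$ extends to an $\fs[t]$-linear map $N\to V(\gL^j)$.
\end{Lem}

\begin{proof}
Regard $N$ as a $\hfb$-module of level $r$. For a minimal parabolic subalgebra $\fp_i\supset\hfb$, let $\mathcal F_iN$ be the largest
finite-dimensional quotient of $U(\fp_i)\otimes_{U(\hfb)}N$. It is known that
$\mathcal F_iV_w(\gL)=U(\fp_i)V_w(\gL)$, which is again a Demazure module, and that the first derived functor of $\mathcal F_i$
vanishes on Demazure modules \cite[Chapter VIII]{Ku}. So $\mathcal F_i$ preserves filtrations by Demazure modules, and acts on each
subquotient separately.

Apply the $\mathcal F_i$ in cyclic order, and let $\widetilde N$ be the direct limit along the natural maps. A $\hfb$-linear map between
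finite-dimensional $\fp_i$-modules is $\fp_i$-linear. So every $\fp_i$ acts on $\widetilde N$, and $\widetilde N$ is an integrable
$\hfs$-module (the Serre relations follow as in Lemma \ref{Lem:Serre}). It has a filtration with
$\widetilde N_j/\widetilde N_{j-1}=V(\gL^j)$. By complete reducibility, $\widetilde N_j\to V(\gL^j)$ extends to $\widetilde N$.
The composite $N\to V(\gL^j)$ is $\hfb$-linear, hence $\fs[t]$-linear.
\end{proof}

\begin{Prop}\label{Prop:short}
For $\gl\in P_+$, there are a filtration $0=N_0\subseteq\dots\subseteq N_k=W^{\sh}(\gl)$ by graded $\fl[t]$-submodules, weights
$\mu_i\in P_+$, integers $m_i\ge0$ and $\fl[t]$-linear maps $\varphi_i\colon W^{\sh}(\gl)\to Z(\mu_i)$ such that $\varphi_i$ kills
$N_{i-1}$ and induces an isomorphism
\[N_i/N_{i-1}\cong\D^{\sh}(\mu_i)[m_i].\]
\end{Prop}

\begin{proof}
The module $W^{\sh}(\gl)$ is the tensor product of the Weyl modules of the simple factors and a one-dimensional $\fh^\perp[t]$-module.
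Take the lexicographically ordered tensor product of the flags of Lemma \ref{Lem:flag}, and tensor products of the maps of Lemma
\ref{Lem:extend}. Each $\mu_i$ is dominant for $\fg^{\sh}$ and lies in $\gl-(Q_+\cap Q^{\sh})$, so it lies in $P_+$.
\end{proof}

The graded characters of the $\D^{\sh}(\mu)[m]$ are linearly independent. So the multiset of pairs $(\mu_i,m_i)$ depends only on $\gl$.

\section{Main theorem and corollaries}

\begin{Thm}\label{Thm:main}
Let $\gl\in P_+$, and let $(\mu_i,m_i)$ be as in Proposition {\normalfont\ref{Prop:short}}. Then $W(\gl)$ has a filtration
$0=W_0\subseteq\dots\subseteq W_k=W(\gl)$ by graded $\Cg$-submodules with $W_i/W_{i-1}\cong\D(\mu_i)[m_i]$.
\end{Thm}

\begin{proof}
Let $\iota\colon W^{\sh}(\gl)\to W(\gl)$ be the $\fl[t]$-linear map that preserves the generators. Put $W_i=U(\Cg)\iota(N_i)$.
Let $x_i\in N_i$ be a homogeneous weight vector with $\varphi_i(x_i)=v_{\mu_i}$. The class of $\iota(x_i)$ generates $W_i/W_{i-1}$ and
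satisfies the relations of $\D^{\sh}(\mu_i)$. For long $l$ it is killed by all $e_lt^n$ with $n\ge0$, since
$\mu_i+\ga_l\notin\gl-Q_+$. As $W(\gl)$ is integrable, the class satisfies all the relations of $M^{\mu_i}$.

By Lemma \ref{Lem:hw}, there is a $\Cg$-linear map $\psi_i\colon W(\gl)\to\V(\mu_i)$ with $\psi_i(v)=\varphi_i(v)\otimes1$.
Then $\psi_i\iota(x)=\varphi_i(x)\otimes1$ for all $x$. So $\psi_i$ kills $W_{i-1}$ and sends $\iota(x_i)$ to $v_{\mu_i}$.
We have obtained surjections
\[M^{\mu_i}[m_i]\twoheadrightarrow W_i/W_{i-1}\twoheadrightarrow\D(\mu_i)[m_i].\]
Their composite is bijective by Theorem \ref{Thm:rel}, so both are isomorphisms.
\end{proof}

Corollary A follows by inspecting the affine Dynkin diagrams. Every formula for Demazure multiplicities in finite-dimensional Weyl
modules, such as those in \cite{CSSW,BCSW}, now gives a formula for $W(\gl)$. For example, let $\fg$ be of type $B_n^{(1)}$, with short
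simple root $\ga_n$, and put $m=(\gl,\ga_n^\vee)$. Let $\ch$ denote the character with $q$ recording the degree. The level two
multiplicities for $\mathfrak{sl}_2$ \cite{CSSW} give
\[
\ch W(\gl)=\sum_{c=0}^{\lfloor m/2\rfloor}q^{c\lceil m/2\rceil}
\genfrac{[}{]}{0pt}{}{\lfloor m/2\rfloor}{c}_q\ch\D(\gl-c\ga_n).
\]

Next we compute the characters of the subquotients. For a tuple of partitions $\rho=(\rho^l)_{l\in I^{\lo}}$, define $\gamma_a$ as in
Section 4, and let $n_{l,j}$ be the number of parts of $\rho^l$ equal to $j$. Let $\chi_\rho(\mu)$ be the character of the
finite-dimensional module
\[U(\fl[t])(v_{\mu+\gamma_1}\otimes v_{\gamma_2}\otimes\dots\otimes v_{\gamma_p}),\]
with generator in degree $0$ and $p$ large. It is given by the Demazure operator formula quoted in the proof of Lemma \ref{Lem:gen}. Put
\[
F(\mu)=\sum_\rho\frac{q^{-(\mu,\gamma_1)-\frac12\sum_a(\gamma_a,\gamma_a)}\,\chi_\rho(\mu)}
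{\prod_{l,j}\prod_{n=1}^{n_{l,j}}(1-q^{-n})}\ \in\ e^\mu\,\Z((q^{-1}))[[e^{-\ga_i}\mid i\in I]].
\]

\begin{Cor}\label{Cor:char}
For $\mu\in P_+$, we have $\ch\D(\mu)=F(\mu)/F(0)$.
\end{Cor}

\begin{proof}
In $\Phi_\rho$, the coefficient of a monomial of degree $e$ in $w$ has $t$-degree
\[
\sum_s(\mu,\ga_{l_s})-\sum_{s<s'}b_{ss'}-\sum_sj_s-e=-(\mu,\gamma_1)-\frac12\sum_a(\gamma_a,\gamma_a)-e .
\]
Let $\widehat{\fn}_-$ be the subalgebra generated by all $f_it^n$. Proposition \ref{Prop:layer} and (\ref{eq:free}) give
$\ch U(\widehat{\fn}_-)v=F(\mu)\ch U(\fa^-)$, in the weights involving at most $p$ long simple roots.
On the other hand, apply the PBW theorem to a homogeneous complement of $\widehat{\fn}_-\cap(\Cg\oplus\C K)$ in $\widehat{\fn}_-$.
It gives $\ch U(\widehat{\fn}_-)v=C\cdot\ch M^\mu$, with $C$ independent of $\mu$ and $p$. Since $M^0$ is one-dimensional,
$C=F(0)\ch U(\fa^-)$. Theorem \ref{Thm:rel} completes the proof.
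\end{proof}

When there are no short roots, $F(\mu)/F(0)$ is, up to normalization, Hausel's generating function for the Poincar\'e polynomials of
quiver varieties \cite{Ha}.

\begin{Rem}\label{Rem:limit}
On the short subdiagram a level one module has higher level. The following example shows what goes wrong at level two in indefinite
type. Let $a_{12}=a_{21}=-3$ and $k_1=k_2=1$, and let $(\nu,\ga_1)=1$, $(\nu,\ga_2)=0$. Consider the vector
$v=v_\nu\otimes v_\nu$ in $\V(\nu)\otimes\V(\nu)$, and the vector $v'=v_{2\nu}$ in the pullback of $\V(2\nu)$ by $xt^n\mapsto xt^{2n}$,
$K\mapsto2K$. Both modules have level two. By Remark \ref{Rem:extremal}, both vectors are extremal of weight $2\nu$: they are killed by
the real root vectors with $(2\nu,\gb)+2n\ge0$.

By (\ref{eq:product}), the series $f_2(w)f_1v_\nu$ and $f_2(w)f_1v_{2\nu}$ have poles of order $3$ and $4$. Hence $(f_2t^2)f_1$ kills $v'$
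but not $v$, and $U(\Cg)v\not\cong U(\Cg)v'$. So an extension of Theorem A beyond (F) must first choose among several kinds of Demazure
module. We do not know whether such an extension exists, even when the short subdiagram is of affine type.
\end{Rem}

\end{document}
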